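\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\spr}{\operatorname{spr}}

\title{The Erd\H{o}s--Fajtlowicz--Staton problem for uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s, Fajtlowicz and Staton conjectured that every graph on $n$ vertices has a regular induced subgraph of order $\omega(\log n)$, and no construction rules out order $\sqrt n$. We show that neither bound extends to hypergraphs. For every $r\ge4$ we construct $r$-uniform hypergraphs whose regular induced subhypergraphs have order $O((\log n)^4)$, and for $r\ge 9$ we lower this to $(\log\log n)^{O(1)}$. In these examples, the degrees induced on any larger set of $k$ vertices differ by at least $k^{r-O(1)}$. A minimax argument shows that polynomial order is recovered once differences of $k^{r-3/2+\varepsilon}$ are allowed.
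\end{abstract}

\section{Introduction}

A graph or hypergraph is regular if all its vertices have the same degree. Cliques and independent sets are regular, so the search for a large regular induced subgraph is a relaxation of Ramsey's problem. Let $F_r(n)$ be the largest $k$ such that every $r$-uniform hypergraph on $n$ vertices has a regular induced subhypergraph on at least $k$ vertices. This paper is about the growth of $F_r(n)$.

For graphs, Ramsey's theorem gives $F_2(n)=\Omega(\log n)$, and Erd\H{o}s, Fajtlowicz and Staton conjectured that $F_2(n)/\log n\to\infty$; see \cite{Erdos,FMRS}, and \cite{RHQ} for a recent modular approach. All known upper bounds are polynomial. Bollob\'as proved $F_2(n)\le n^{1/2+o(1)}$, Alon, Krivelevich and Sudakov \cite{AKS} sharpened this to $\sqrt n$ times a power of $\log n$, and Dyson and McKay \cite{DM} obtained $F_2(n)=O(\sqrt n)$. The last two bounds come from inhomogeneous random graphs, and Levy \cite{Levy} discusses why that method stops at $\sqrt n$. Two questions thus stand out: is the growth faster than logarithmic, and is it polynomial?

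\smallskip
Both questions make sense in every uniformity. The theorem of Erd\H{o}s and Rado \cite{ER} bounds $F_r(n)$ from below by a multiple of the $(r-1)$-fold iterated logarithm of $n$. Constructions without large cliques or independent sets do not by themselves give an upper bound, because regularity of a $k$-set imposes only $k-1$ equations on its $\binom kr$ potential edges. We know of no earlier bound of the form $F_r(n)\le n^{o(1)}$, for any $r$.

\smallskip
We answer both questions in the negative for all but a few uniformities. More precisely, we prove the following.
\begin{itemize}[label=--]
\item For $r\ge4$, $F_r(n)=O((\log n)^4)$. Hence the growth is not polynomial.
\item For $r\ge9$, $F_r(n)=O((\log\log n)^{40})$. Hence $F_r(n)/\log n\to0$, and the corresponding Ramsey numbers are at least doubly exponential in a power of $k$.
\item These bounds survive if the degrees in a $k$-set may differ by a small multiple of $k^{r-4}$ and $k^{r-9}$, respectively. If they may differ by $k^\alpha$ with $\alpha>r-3/2$, then every hypergraph has such a set of polynomial size.
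\end{itemize}
The original conjecture for graphs is not decided here. The remaining cases are listed in Remark \ref{rem:open}.

Our hypergraphs are explicit. Their vertices are the leaves of a binary tree, and the second construction also places a tree on the set of levels of the first. This setting comes from the stepping-up lemma of Erd\H{o}s and Hajnal (see \cite{EHR,CFS}). To deal with regular sets, we look at a small subtree of a candidate set. There, the degree is essentially a combination of two integer-valued functions whose coefficients have very different sizes. One equation therefore splits into two, and the resulting Diophantine system can be solved completely. The positive result uses the minimax value of a bounded perturbation of a quadratic form, a device familiar from Viterbo's work on generating functions \cite{Viterbo}.

\smallskip
Section \ref{sec:notation} fixes the notation. Section \ref{sec:double} introduces doubly regular sets, and Section \ref{sec:construction} defines the two hypergraphs. The upper bounds are proved in Section \ref{sec:upper} and the existence result in Section \ref{sec:existence}. The Diophantine computation is left to the Appendix.

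\section{Notation and standing conventions}\label{sec:notation}

The uniformity $r$ is fixed, and implicit constants may depend on it. An $r$-uniform hypergraph is called an $r$-graph. Given an $r$-graph and a set $S$ of its vertices, $\deg_S(v)$ is the number of edges $e$ with $v\in e\subseteq S$. The \emph{spread} of $S$ is
\[
\spr(S)=\max_{v\in S}\deg_S(v)-\min_{v\in S}\deg_S(v).
\]
Thus $S$ induces a regular subhypergraph exactly when $\spr(S)=0$.

For $h\ge1$, let $V_h=\{0,1,\dots,2^h-1\}$. For distinct $x,y\in V_h$, let $\delta(x,y)\in\{0,\dots,h-1\}$ be the most significant binary position in which they differ. A \emph{cluster} of $S\subseteq V_h$ is a nonempty intersection of $S$ with a dyadic interval $[i2^j,(i+1)2^j)$. A cluster of a cluster of $S$ is again a cluster of $S$.

The \emph{label} of a set with at least two elements is the largest value of $\delta$ on it. The digit in that position splits the set into a \emph{left part} and a \emph{right part}. In this way the clusters of $S$ form an ordered binary tree. This tree, without its labels, is the \emph{shape} of $S$.

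Let $I$ be a cluster of $S$ and let $z\in S\setminus I$. Then $z$ lies to the left or to the right of all of $I$, and $\delta(z,x)$ is the same for all $x\in I$. We call this number the \emph{height} of $z$ over $I$. It exceeds every value of $\delta$ within $I$. We will often use the following consequence.
\begin{itemize}
\item[(S)] If $\emptyset\ne X\subseteq I$ and $O\subseteq S\setminus I$, then $X$ is a cluster of $X\cup O$. The labelled tree of $X\cup O$ is obtained by substituting the tree of $X$ for a leaf of another labelled tree, and neither that tree nor that leaf depends on $X$.
\end{itemize}

The \emph{heavy chain} of $S$ starts at $S$ and repeatedly passes to the larger part, taking the left one in case of a tie. For a real number $1\le x\le|S|$, let $S(x)$ be its first member with at most $x$ elements. Then
\begin{equation}\label{eq:heavy}
x/2<|S(x)|\le x.
\end{equation}

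\section{Doubly regular sets}\label{sec:double}

A triple $x<y<z$ is a \emph{left triple} if $\delta(x,y)<\delta(y,z)$. A set of four elements is \emph{marked} if one of its clusters is a left triple. For $v\in I\subseteq V_h$, let $d_I(v)$ be the number of left triples in $I$ containing $v$, and $D_I(v)$ the number of marked subsets of $I$ containing $v$.

\begin{definition}[Doubly regular set]
A set $I$ is \emph{doubly regular} if both $d_I$ and $D_I$ are constant on $I$.
\end{definition}

A set is a \emph{left comb} if every right part in its tree is a singleton, and a \emph{right comb} if every left part is. In a left comb all triples are left triples and all quadruples are marked. In a right comb none are. So combs are doubly regular. Since labels decrease strictly down the tree, a comb in $V_h$ has at most $h+1$ elements.

There are few other doubly regular sets. They are listed in Appendix \ref{app}, where the next statement is proved.

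\begin{proposition}\label{prop:class}
If $I\subseteq V_h$ is doubly regular and $|I|>12$, then some cluster of $I$ is a comb with at least $2|I|/3$ elements. In particular, every doubly regular subset of $V_h$ has at most $(3h+24)/2$ elements.
\end{proposition}

We will obtain double regularity from a single inequality, as follows.

\begin{lemma}[Separation of scales]\label{lem:scales}
Let $|I|\le s$, $B>0$ and $A\ge s^3B$. Suppose that
\[
\bigl|A\,(d_I(u)-d_I(v))+B\,(D_I(u)-D_I(v))\bigr|<B\qquad\text{for all }u,v\in I.
\]
Then $I$ is doubly regular.
\end{lemma}

\begin{proof}
Since $|D_I(u)-D_I(v)|\le s^3-1$, we get $A\,|d_I(u)-d_I(v)|<s^3B\le A$. As $d_I$ takes integer values, it is constant. The hypothesis now reads $|D_I(u)-D_I(v)|<1$.
\end{proof}

\section{Formulation of the two constructions}\label{sec:construction}

\begin{definition}[Broom]
Let $r\ge4$. An $r$-subset of $V_h$ is a \emph{broom} if it has a cluster of four elements, the \emph{head}, over which the remaining $r-4$ elements have distinct heights. These elements form the \emph{handle}, and we order them by height.
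\end{definition}

A cluster of a broom is a singleton, a subset of the head, or the head together with some lowest elements of the handle. So the head is the only cluster of size four.

\begin{definition}[The hypergraph $H_1$]
For $r\ge4$, the edges of the $r$-graph $H_1$ on $V_h$ are the brooms with a marked head.
\end{definition}

For the second construction we take $h=2^g$, so that heights are themselves elements of $V_g$. Five heights $a_1<\dots<a_5$ form a \emph{flag} if $\{a_2,\dots,a_5\}$ is marked and is a cluster of $\{a_1,\dots,a_5\}$. For $r\ge 9$, a broom, or its handle, is \emph{special} if the five lowest elements of the handle lie on the same side of the head and their heights form a flag.

\begin{definition}[The hypergraph $H_2$]
For $r\ge9$ and $h=2^g$, the edges of the $r$-graph $H_2$ on $V_h$ are:
\begin{enumerate}[label=(\roman*)]
\item the special brooms whose five lowest handle elements lie to the left of the head;
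\item the brooms that are not special and have a marked head.
\end{enumerate}
\end{definition}

When we work with $H_1$, no broom counts as special. With this convention the two hypergraphs can be treated together.

\begin{lemma}\label{lem:shape}
Let $I$ be a cluster of $S\subseteq V_h$. Let $X\subseteq I$ and $O\subseteq S\setminus I$ satisfy $1\le|X|\le4$ and $|X|+|O|=r$. In either hypergraph, whether $X\cup O$ is an edge depends only on $O$ and on the shape of $X$.
\end{lemma}

\begin{proof}
The definitions refer only to the shape of an $r$-set and to the heights in its handle. These heights are labels of clusters with at least five elements, and no such cluster is contained in $X$. The claim follows from (S).
\end{proof}

\begin{lemma}\label{lem:seven}
Any seven distinct heights include five that do not form a flag.
\end{lemma}

\begin{proof}
Let $a_1<\dots<a_7$. If $\{a_2,\dots,a_6\}$ and $\{a_3,\dots,a_7\}$ are both flags, then $\delta(a_2,a_3)>\delta(a_3,a_4)>\delta(a_4,a_5)$. So $\{a_2,\dots,a_5\}$ is a right comb and is not marked. Hence $\{a_1,\dots,a_5\}$ is not a flag.
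\end{proof}

From now on, $\gamma=4^{-r^2}$.

\begin{proposition}\label{prop:cluster}
Consider $H_1$ or $H_2$. Let $S\subseteq V_h$ have $k$ elements, let $s$ be a positive integer with $4s^4\le\gamma k$, and put $I=S(s)$.
\begin{enumerate}[label=(\alph*)]
\item For $0\le p\le r-1$, at least $\gamma k^p$ of the $p$-subsets of $S\setminus I$ have distinct heights over $I$.
\item If $\spr(S)\le\gamma k^{r-4}/2$, then $I$ is doubly regular.
\end{enumerate}
\end{proposition}

\begin{proof}
For $1\le j\le r-1$, let $G_j=S(k/4^{j-1})\setminus S(k/4^j)$. By \eqref{eq:heavy}, $|G_j|\ge k/4^j$. Since $s\le k/4^{r-1}$, these sets are disjoint from $I$, and every element of $G_j$ is higher over $I$ than every element of $G_{j+1}$.

There are at least $\gamma k^{r-1}$ transversals $\{z_1,\dots,z_{r-1}\}$ with $z_j\in G_j$, and a given $p$-set lies in at most $k^{r-1-p}$ of them. Consequently, if every transversal contains a $p$-set with some property, then at least $\gamma k^p$ sets have that property. This proves (a).

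For (b), fix $v\in I$ and write each $r$-subset of $S$ containing $v$ as $X\cup O$, with $X\subseteq I$ and $O\subseteq S\setminus I$. We sort these sets by $|X|$.
\begin{itemize}[label=--]
\item If $|X|\le2$, the shape of $X$ is determined by its size. By Lemma \ref{lem:shape}, the number of such edges does not depend on $v$.
\item If $|X|=3$, then $X\cup O$ is a broom exactly when $O$ has distinct heights. Its head then consists of $X$ and the lowest element of $O$, and is marked exactly when $X$ is a left triple. Let $M_3$ count the $(r-3)$-sets $O$ with distinct heights for which the resulting handle is not special.
\item If $|X|=4$, then again $X\cup O$ is a broom exactly when $O$ has distinct heights, and its head is $X$. Let $M_4$ count the $(r-4)$-sets $O$ with distinct heights that are not special.
\item At most $s^4k^{r-5}$ sets have $|X|\ge5$.
\end{itemize}
Whether a special broom is an edge depends on its handle alone. Therefore
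\begin{equation}\label{eq:first}
\deg_S(v)=\text{const}+M_3\,d_I(v)+M_4\,D_I(v)+\rho(v),\qquad 0\le\rho(v)\le s^4k^{r-5}\le\tfrac14\gamma k^{r-4}.
\end{equation}

We claim that $M_3\ge\gamma k^{r-3}$ and $M_4\ge\gamma k^{r-4}$. For $H_1$ this is (a). For $H_2$, take any transversal. Keep $z_1,\dots,z_{r-9}$, and use Lemma \ref{lem:seven} to add five of $z_{r-8},\dots,z_{r-2}$ whose heights do not form a flag. The resulting set is counted by $M_4$, and after adding $z_{r-1}$ it is counted by $M_3$. The claim follows.

Since $M_4\le k^{r-4}$, we have $M_3\ge s^3M_4$. By \eqref{eq:first}, for all $u,v\in I$,
\[
\bigl|M_3(d_I(u)-d_I(v))+M_4(D_I(u)-D_I(v))\bigr|\le\tfrac34\gamma k^{r-4}<M_4 .
\]
Lemma \ref{lem:scales} completes the proof.
\end{proof}

\section{Absence of large regular induced subhypergraphs}\label{sec:upper}

We can now state the two main results.

\begin{theorem}\label{thm:one}
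Let $r\ge4$. There are $c,C>0$ such that, for every $n\ge2$, some $r$-graph on $n$ vertices satisfies
\[
\spr(S)>c\,|S|^{r-4}\qquad\text{whenever }|S|\ge C(\log n)^4.
\]
In particular, $F_r(n)=O((\log n)^4)$.
\end{theorem}

\begin{theorem}\label{thm:two}
Let $r\ge9$. There is $C>0$ such that, for every $n\ge16$, some $r$-graph on $n$ vertices satisfies
\[
\spr(S)>|S|^{r-9}\qquad\text{whenever }|S|\ge C(\log\log n)^{40}.
\]
In particular, $F_r(n)=O((\log\log n)^{40})$.
\end{theorem}

The first theorem follows at once from Propositions \ref{prop:class} and \ref{prop:cluster}. The second takes three steps. We use the same propositions to find a long comb in $S$. We then select a small cluster among the heights of that comb. Finally, we show that this cluster of heights is doubly regular, although it is too large to be so in $V_g$.

\subsection{Proof of Theorem \ref{thm:one}}

Let $h=\lceil\log_2n\rceil$ and restrict $H_1$ to any $n$ vertices. Put $s=3h+24$, and let $|S|=k\ge4s^4/\gamma$. If $\spr(S)\le\gamma k^{r-4}/2$, then $S(s)$ is doubly regular by Proposition \ref{prop:cluster}. It has more than $s/2$ elements, contrary to Proposition \ref{prop:class}. \qed

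\subsection{Proof of Theorem \ref{thm:two}}

Let $g=\lceil\log_2\log_2n\rceil$ and $h=2^g$, and restrict $H_2$ to any $n$ vertices. Put
\[
\sigma=3g+24\le27g,\qquad s=\Lambda g^{10},
\]
where $\Lambda$ is a large integer depending only on $r$. Suppose, for a contradiction, that $|S|=k\ge4s^4/\gamma$ and $\spr(S)\le k^{r-9}$.

\medskip\noindent
\emph{Step 1: a long comb.} Since $k^{r-9}\le\gamma k^{r-4}/2$, the set $I=S(s)$ is doubly regular. By Proposition \ref{prop:class}, it has a cluster $Q$ which is a comb, with $s/3<|Q|\le s$. Write $Q=\{x_0,\dots,x_N\}$ so that each $\{x_0,\dots,x_i\}$ is a cluster.

In what follows, the height of $z\in S\setminus\{x_0\}$ is $\bar z=\delta(x_0,z)$, and $x_0$ is regarded as lower than all other elements. We have $\bar x_1<\dots<\bar x_N$, and every element of $S\setminus Q$ is higher than $x_N$. Let
\[
A=\{\bar x_1,\dots,\bar x_N\}\subseteq V_g,\qquad\text{so that } |A|\ge s/4 .
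\]

Fix $v\in Q$ and consider the $r$-sets $e$ with $v\in e\subseteq S$. Subsets of $Q$ of equal size have equal shapes. By Lemma \ref{lem:shape}, the number of such edges with $|e\cap Q|\le4$ does not depend on $v$.

Suppose that $|e\cap Q|\ge5$. Then $e$ is a broom exactly when $e\setminus Q$ has distinct heights, so the number of these brooms does not depend on $v$ either. The head of such a broom consists of its four lowest elements, and the lowest element of its handle belongs to $Q$. If $Q$ is a left comb, that element lies to the right of the head and the head is marked, so $e$ is an edge exactly when it is not special. If $Q$ is a right comb, that element lies to the left and the head is not marked, so $e$ is an edge exactly when it is special. Hence
\begin{equation}\label{eq:special}
\deg_S(v)=\text{const}\pm f(v)\qquad(v\in Q),
\end{equation}
with a fixed sign, where $f(v)$ counts the special brooms $e$ with $v\in e\subseteq S$ and $|e\cap Q|\ge5$.

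\medskip\noindent
\emph{Step 2: a cluster of heights.} Every $B\subseteq V_g$ with $|B|\ge2$ has a cluster both of whose parts have at least $|B|/(2g)$ elements. Indeed, the heavy chain of $B$ discards $|B|-1$ elements in at most $g$ steps, and it never discards the larger part.

Apply this fact to $A$, and call the left and right parts $A_1,A_1'$. Apply it to $A_1'$ to get $A_2,A_2'$, and then to $A_2'$ to get $A_3,A_3'$. The sets $A_1,A_2,A_3,A_3'$ appear in increasing order, and
\begin{equation}\label{eq:sizes}
|A_1|\ge\frac{s}{8g},\qquad|A_2|\ge\frac{s}{16g^2},\qquad|A_3|\ge\frac{s}{32g^3}\ge\sigma .
\end{equation}
Let $J=A_3(\sigma)$. It is the intersection of $A$ with a dyadic interval. That interval lies below $A_3'$, so it contains no height of an element of $S\setminus Q$. Thus $J$ is a cluster of the set of all heights $\bar z$.

Let $U=\{x_i:i\ge1,\ \bar x_i\in J\}$. This is a block of consecutive elements of the comb. Let $P\subseteq Q$ be the set of elements lower than this block.

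\medskip\noindent
\emph{Step 3: the function $f$ on $U$.} Fix $v\in U$. Write an $r$-subset of $S$ containing $v$ as $X\cup O$, with $X\subseteq U$ and $O\subseteq S\setminus U$. Whether it is a broom with at least five elements in $Q$ depends only on $O$ and $|X|$. Assume that it is, and list its elements from lowest to highest.

Whether the broom is special is decided by the elements in positions $5,\dots,9$, which we call \emph{tested}. The set $X$ occupies positions $b+1,\dots,b+|X|$, where $b=|O\cap P|$. So $O$ and $|X|$ determine the number $j$ of tested elements in $X$, the tested elements of $O$, and whether all tested elements lie on the same side of the head. If $j\ge1$, Step 2 shows that the heights of the tested elements of $X$ form a cluster of the five tested heights.

If $j\le2$, property (S) in $V_g$ shows that $O$ and $|X|$ also determine whether the broom is special. These brooms contribute a constant to $f(v)$.

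If $j\in\{3,4\}$ and $b\le4$, the lowest tested height lies in a cluster of size $j$. This cannot happen in a flag, so these brooms contribute nothing.

Four cases remain.
\begin{enumerate}[label=(\roman*)]
\item $b\ge5$ and $|X|=j=3$. Whether the four upper tested heights form a cluster depends only on $O$. If they do, that cluster is marked exactly when the heights of $X$ form a left triple. The contribution to $f(v)$ is therefore $N_3\,d_J(\bar v)$, where $N_3$ counts the suitable sets $O$.
\item $b=5$ and $|X|=j=4$. The broom is special exactly when the heights of $X$ form a marked set. The contribution is $N_4\,D_J(\bar v)$, where $N_4$ counts the sets $O$ consisting of five elements of $P$ and $r-9$ elements of distinct heights above $U$.
\item $j=5$. Besides $v$, the broom has four more elements in $U$ and four further elements in $Q$. There are at most $\sigma^4s^4k^{r-9}$ such brooms.
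\item $b\ge5$ and $|X|>j\ge3$. Then $X$ reaches position $10$. Besides $v$, the broom has three more elements in $U$ and six further elements in $Q$. There are at most $\sigma^3s^6k^{r-10}\le\sigma^4s^4k^{r-9}$ such brooms.
\end{enumerate}
Together with \eqref{eq:special} and $\spr(S)\le k^{r-9}$, this gives, for all $a,a'\in J$,
\begin{equation}\label{eq:second}
\bigl|N_3(d_J(a)-d_J(a'))+N_4(D_J(a)-D_J(a'))\bigr|\le3\sigma^4s^4k^{r-9}.
\end{equation}

It remains to estimate $N_3$ and $N_4$. Take five elements of $Q$ with heights in $A_1$, and $r-9$ elements of $S\setminus I$ with distinct heights. The resulting set is counted by $N_4$. If we add one element of $Q$ with height in $A_2$, it is counted by $N_3$, because the cluster $A_1'$ contains $A_2\cup J$ and avoids $A_1$. By \eqref{eq:sizes} and Proposition \ref{prop:cluster}(a),
\[
\gamma\Bigl(\frac{s}{40g}\Bigr)^5k^{r-9}\le N_4\le s^5k^{r-9},\qquad
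N_3\ge\gamma\Bigl(\frac{s}{40g}\Bigr)^5\frac{s}{16g^2}\,k^{r-9}.
\]
For $\Lambda$ large enough we have
\[
\gamma s>3\cdot40^5g^5\sigma^4\qquad\text{and}\qquad\gamma s\ge16\cdot40^5g^7\sigma^3 .
\]
The first inequality makes the right-hand side of \eqref{eq:second} smaller than $N_4$. The second gives $N_3\ge\sigma^3N_4$. By Lemma \ref{lem:scales}, $J$ is a doubly regular subset of $V_g$. But $|J|>\sigma/2=(3g+24)/2$, contrary to Proposition \ref{prop:class}.

Thus $\spr(S)>|S|^{r-9}$ whenever $|S|\ge4\Lambda^4g^{40}/\gamma$. \qed

\begin{remark}[What is left open]\label{rem:open}
Both questions of the Introduction remain open for $r=2,3$. For $4\le r\le8$ we do not know whether $F_r(n)/\log n\to\infty$. For $r=3$ the natural candidate is the hypergraph of left triples. It supplies only the first of the two equations in Appendix \ref{app}, and we cannot classify the solutions of that equation alone. We also do not determine the true number of logarithms in $F_r(n)$, nor whether $F_r(n)$ has the same order as the Ramsey function for cliques and independent sets.
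\end{remark}

\section{Existence of large nearly regular induced subhypergraphs}\label{sec:existence}

The next result shows that the exponents $r-4$ and $r-9$ above cannot be raised beyond $r-3/2$.

\begin{theorem}\label{thm:three}
Let $r\ge3$ and $r-3/2<\alpha\le r-1$. There is $c>0$ such that every $r$-graph on $n$ vertices has a vertex set $S$ with $|S|\ge c\,n^{1/(r-\alpha)}$ and $\spr(S)\le|S|^\alpha$.
\end{theorem}

We first find a fractional solution as a critical point of an auxiliary function, and then round it at random.

\subsection{The auxiliary saddle point problem}

Let the vertex set be $V$, with $|V|=n$. For $a\in\R^V$, put $\Phi(a)=\sum_e\prod_{v\in e}a_v$, where $e$ runs over the edges.

We use Rabinowitz's saddle point theorem \cite[Theorem 4.6]{Rab} in the following form. Let $\Psi$ be a $C^1$ function on a finite-dimensional space $E^-\oplus E^+$, with $|\nabla\Psi(z)|\to\infty$ as $|z|\to\infty$. Let $B\subseteq E^-$ be a closed ball centred at the origin with $\max_{\partial B}\Psi<\inf_{E^+}\Psi$. Then $\inf_\eta\max_B\Psi\circ\eta$ is a critical value of $\Psi$, where $\eta$ ranges over the continuous maps $B\to E^-\oplus E^+$ that fix $\partial B$ pointwise.

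\begin{proposition}\label{prop:frac}
For every $w>0$ there are $a\in[0,1]^V$ and $t\in\R$ such that $\partial_v\Phi(a)\in[t,t+w]$ whenever $a_v>0$, and such that $\mu=\sum_va_v$ satisfies $\mu(\mu^{r-1}+w)\ge nw/2$.
\end{proposition}

\begin{proof}
Let $\varphi(x)=\max\{0,1-|2x/w-1|\}$ and $\psi(x)=\int_{-\infty}^x\varphi$. Then $\psi=0$ on $(-\infty,0]$ and $\psi=w/2$ on $[w,\infty)$. Let $\chi:\R\to\R$ be a piecewise polynomial $C^1$ function which is the identity on $[0,1]$ and whose derivative has compact support. Applying $\chi$ coordinatewise, define
\[
\Psi_t(a,u)=-\langle a,u\rangle+\Phi(\chi(a))+\sum_v\psi(u_v-t),\qquad(a,u)\in\R^V\times\R^V .
\]
The critical points of $\Psi_t$ are the solutions of
\begin{equation}\label{eq:crit}
a_v=\varphi(u_v-t),\qquad u_v=\partial_v\Phi(a)\qquad(v\in V).
\end{equation}
Every solution has the first property in the statement. Let $\mu$ be the largest value of $\sum_va_v$ over all solutions $(t,a,u)$. It is attained, since the solution set is closed and the solutions with $a\ne0$ form a bounded set.

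The form $-\langle a,u\rangle$ is negative definite on $E^-=\{a=u\}$ and positive definite on $E^+=\{a=-u\}$. The other terms of $\Psi_t$ and their gradients are bounded uniformly in $t$. So the saddle point theorem applies with the same ball $B$ for all $t$, and gives a critical value $m(t)$. Since $|\Psi_t-\Psi_{t'}|\le n|t-t'|$, the function $m$ is continuous.

Every solution of \eqref{eq:crit} has $0\le u_v\le\mu^{r-1}$. For $t=-w$ and for $t=\mu^{r-1}$, the only solution is therefore $a=u=0$. Hence
\begin{equation}\label{eq:ends}
m(-w)=nw/2,\qquad m(\mu^{r-1})=0 .
\end{equation}

We now use $C^1$ cell decomposition and definable choice for semialgebraic sets \cite{vdD}. The critical set of $\Psi_t$ is a finite union of connected $C^1$ cells, so $\Psi_t$ has finitely many critical values. The graph of $m$ thus lies in a semialgebraic subset of the plane with finite vertical fibres. Being continuous, $m$ is semialgebraic. We may then choose a critical point $(a(t),u(t))$ of value $m(t)$ semialgebraically in $t$. This choice is $C^1$ except at finitely many points, and elsewhere
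\[
m'(t)=(\partial_t\Psi_t)(a(t),u(t))=-\sum_va_v(t)\ge-\mu .
\]
Integrating and using \eqref{eq:ends}, we get $nw/2\le\mu(\mu^{r-1}+w)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:three}}

We may assume that $n$ is large. Put $\kappa=n^{1/(r-\alpha)}\le n$, and apply Proposition \ref{prop:frac} with $w=\varepsilon\kappa^\alpha$, where $\varepsilon>0$ is a small constant. Either $\mu\ge n/4$ or $\mu^r\ge nw/4=\varepsilon\kappa^r/4$. For small $\varepsilon$, both cases give $\mu\ge(\varepsilon/4)^{1/r}\kappa$, and so
\[
w\le4\varepsilon^{1/r}\mu^\alpha\le2^{-r}\mu^\alpha .
\]

Put each vertex $v$ in $S$ independently with probability $a_v$. Let $\xi_v$ count the edges $e\ni v$ with $e\setminus\{v\}\subseteq S$. Then $\mathbb E\xi_v=\partial_v\Phi(a)$, and $\xi_v=\deg_S(v)$ for $v\in S$.

We apply the inequality of Kim and Vu \cite{KV}. Let $\xi$ be a multilinear polynomial of degree at most $q$, with nonnegative coefficients, in $n$ independent Bernoulli variables. Suppose that its partial derivatives of all orders, including zero, have expectation at most $T$, and that those of positive order have expectation at most $T'$. Then, for $\lambda>1$,
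\[
\mathbb P\bigl(|\xi-\mathbb E\xi|>C_q\sqrt{TT'}\,\lambda^q\bigr)\le C_q\,n^{q-1}e^{-\lambda}.
\]
Take $q=r-1$, $T=\mu^{r-1}$, $T'=\mu^{r-2}$ and $\lambda=r\ln n$. With probability tending to one, for all $v$,
\[
|\xi_v-\partial_v\Phi(a)|=O\bigl(\mu^{r-3/2}(\ln n)^{r-1}\bigr)=o(\mu^\alpha).
\]
By Chebyshev's inequality, we also have $|S|\ge\mu/2$ with probability tending to one. For such a set,
\[
\spr(S)\le2^{-r}\mu^\alpha+o(\mu^\alpha)\le(\mu/2)^\alpha\le|S|^\alpha ,
\]
as required. \qed

\appendix
\section{Classification of doubly regular sets}\label{app}

Write $(T,T')$ for the shape with left part $T$ and right part $T'$. Proposition \ref{prop:class} is immediate from the following lemma.

\begin{lemma}
Every doubly regular set has one of the following shapes, where $d$ and $D$ denote its two degrees:
\begin{itemize}[label=--]
\item the right comb $E_j$ with $j\ge1$ leaves, for which $d=D=0$;
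\item the left comb $K_j$ with $j\ge3$ leaves, for which $d=\binom{j-1}2$ and $D=\binom{j-1}3$;
\item $Y_j=(E_{2j},E_j)$ with $j\ge2$, which has $3j$ leaves, $d=j(2j-1)$ and $D=0$;
\item $Z=(E_3,Y_3)$, which has $12$ leaves and $d=18$.
\end{itemize}
\end{lemma}

\begin{proof}
We argue by induction on the size, a singleton being $E_1$. Let $I$ be doubly regular, with left and right parts $L$ and $R$ of sizes $l$ and $m$. Let $e_L$ and $e_R$ be the numbers of left triples in $L$ and in $R$.

A triple meeting both parts is a left triple exactly when it has two elements in $L$. A quadruple meeting both parts is marked exactly when its intersection with one of them is a left triple. Hence
\begin{align*}
d_I(v)&=d_L(v)+(l-1)m, & D_I(v)&=D_L(v)+m\,d_L(v)+e_R &&(v\in L),\\
d_I(v)&=d_R(v)+\tbinom l2, & D_I(v)&=D_R(v)+l\,d_R(v)+e_L &&(v\in R).
\end{align*}
It follows that $L$ and $R$ are doubly regular, so their shapes are on the list. Since $e_L=ld_L/3$ and $e_R=md_R/3$, we obtain
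\begin{align}
d_L-d_R&=(l-1)(l-2m)/2,\label{eq:A}\\
D_L+d_L(m-l/3)&=D_R+d_R(l-m/3).\label{eq:B}
\end{align}
The left-hand side of \eqref{eq:B} equals $0$, $d_L(m-1)$ or $d_L(m-j)$ when $L$ is $E_l$, $K_l$ or $Y_j$, respectively. Likewise, the right-hand side equals $0$, $d_R(l-1)$ or $d_R(l-j)$. We go through the sixteen pairs of types.

\medskip\noindent
\emph{One part is a right comb and neither is $Z$.}
\begin{itemize}[label=--]
\item $(E_l,E_m)$. By \eqref{eq:A}, $l=1$ or $l=2m$. So $I$ is $E_{m+1}$, $K_3$ or $Y_m$.
\item $(E_l,K_m)$. By \eqref{eq:B}, $l=1$. Then \eqref{eq:A} gives $d_R=0$, which is false.
\item $(K_l,E_m)$. By \eqref{eq:B}, $m=1$. So $I$ is $K_{l+1}$.
\item $(E_l,Y_j)$. By \eqref{eq:B}, $l=j$. Then \eqref{eq:A} gives $2(2j-1)=5(j-1)$. So $j=3$ and $I$ is $Z$.
\item $(Y_j,E_m)$. By \eqref{eq:B}, $m=j$. Then \eqref{eq:A} gives $2(2j-1)=3j-1$. So $j=1$, which is excluded.
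\end{itemize}

\noindent
\emph{The left part is $K_l$ and the right part is not a right comb.} Here \eqref{eq:A} becomes $d_R=(l-1)(m-1)$.
\begin{itemize}[label=--]
\item $(K_l,K_m)$. We get $m=2l$. Then \eqref{eq:B} gives $l-2=2(l-1)$, which is impossible.
\item $(K_l,Y_j)$. The number $3j-1$ would divide $j(2j-1)$, but it is coprime to both factors.
\item $(K_l,Z)$. The number $11$ would divide $18$.
\end{itemize}

\noindent
\emph{The pair $(Y_j,K_m)$.} Equation \eqref{eq:A} reads
\[
m^2-(6j+1)m+5j^2-j+2=0 .
\]
Its discriminant $(4j+2)^2-11$ lies strictly between $(4j+1)^2$ and $(4j+2)^2$ for $j\ge2$. So there is no integer solution.

\medskip\noindent
\emph{The pair $(Y_j,Y_i)$.} Equations \eqref{eq:A} and \eqref{eq:B} read
\[
5j^2-18ij+4i^2+4i-j=0,\qquad(j-i)\bigl(i+j-2(j-i)^2\bigr)=0 .
\]
If $i\ne j$, the second equation shows that $j-i$ is even, and hence that $i+j=2(j-i)^2\ge4|j-i|$. So $3/5\le i/j\le5/3$ in every case, which gives $5j^2+4i^2\le15ij$. The left-hand side of the first equation is then at most $-3ij+4i-j<0$, a contradiction.

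\medskip\noindent
\emph{The remaining pairs involving $Z$.} For $(Z,E_m)$ and $(Z,Z)$, equation \eqref{eq:A} gives $11m=48$ and $18=84$, respectively. For the other four pairs it gives the following equations.
\[
\begin{array}{c|c|c}
\text{pair}&\text{equation}&\text{discriminant}\\ \hline
(Z,K_m)&m^2-25m+98=0&233\\
(Z,Y_j)&j^2-17j+24=0&193\\
(E_l,Z)&l^2-25l+60=0&385\\
(Y_j,Z)&5j^2-73j+60=0&4129
\end{array}
\]
None of these discriminants is a square, and the induction is complete.
\end{proof}

\end{document}
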